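# Exact coherent state quantization of a particle in de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct normalized coherent states on the phase space of a particle in de Sitter space whose quantization map sends the classical integrals of motion exactly to the generators of the de Sitter group. No limit is taken. The construction works in every dimension and for every spin. It gives every nontrivial unitary irreducible representation, including the complementary series. For a heavy scalar particle it has the correct classical limit. In two dimensions we also determine, up to a bounded term, the least noise in angular momentum that is compatible with exactness.

## I. Introduction

In this paper we quantize a free particle in $d$-dimensional de Sitter space, $d\ge2$, by means of coherent states that reproduce the algebra $so(1,d)$ exactly.

Coherent state quantization needs no ordering rule, and it maps positive functions to positive operators. It achieves this by smearing the observables, and the smearing usually deforms their algebra. For an elementary system this is a serious defect, because the symmetry algebra is what defines the mass and the spin.

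Gazeau and Piechocki [1] treated the case $d=2$ with Gaussian states on the circle depending on a parameter $\epsilon>0$. They found $[\hat J_1,\hat J_2]=-ie^{-\epsilon/2}\hat J_0$, so the principal series of $SO_0(1,2)$ appears as $\epsilon\to0$. In that limit the states tend weakly to zero and the quantized $J_0^2$ diverges. Rescaling $J_1,J_2$ repairs the commutator but spoils the Poisson bracket. The complementary series was left open in [1].

The same limit was used for $SU(1,1)$ in [2], and an ordering rule for these states was found in [3]. Rabeie [4] applied the heat kernel states of Hall and Mitchell [5] to a scalar particle in $d=4$ and related the quantized observables to the principal series. Covariant states for the continuous series of $SU(1,1)$ are not normalizable, and their completeness relation requires smearing over representations [6]. The Berezin–Weyl calculus of Cahen [7] gives the principal series generators exactly, but, being of Weyl type, it is not positive. The discrete series of $SU(1,1)$ has its well-known coherent states on the disk [8]. We know of no earlier coherent state quantization of the massive phase space that is exact at finite width, or that yields the complementary series.

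Our starting point is the family of coherent states of the Euclidean group due to De Bièvre [9], with a shifted section of the kind used on the circle by Fresneda, Gazeau and Noguera [10]. We add two observations. First, a single moment condition on the fiducial vector makes all de Sitter generators exact, whatever the spin. Second, a superposition of two such families produces all the remaining nontrivial unitary irreducible representations.

Section II describes the classical system, and section III defines the states. Section IV establishes the homomorphism for the principal series, and section V extends it to the other representations. Section VI treats the classical limit. Section VII gives a sharp noise bound, which explains why no choice of width in [1] could succeed. Section VIII is a short discussion. The calculations are given in three appendices.

## II. Phase space and observables

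Put $N=d-1$ and let $S$ be the unit sphere in $\mathbb R^d$. The symmetry group is $G=Spin_0(1,d)$, the double cover of $SO_0(1,d)$. For $d=2$ it is $SU(1,1)$. Its maximal compact subgroup is $K=Spin(d)$, and $S=K/M$ with $M=Spin(N)$.

We write an element of $so(1,d)$ as $Z=(R,a)$, where $R\in so(d)$ is a rotation and $a\in\mathbb R^d$ is a boost. It acts on $S$ by the conformal vector field
$$v_Z(y)=Ry+a-(a\cdot y)y .\tag{1}$$
We denote by $\Pi_y$ the orthogonal projection onto $y^\perp$, and put $R_y=\Pi_yR\,\Pi_y$.

The spin is an irreducible unitary representation $\sigma$ of $M$, with highest weight $\varpi$. The spin coherent states $|\xi\rangle$ are the rotated unit highest weight vectors. We label them by the coadjoint orbit $\mathcal O$ through $\varpi+\sum\gamma$, where $\gamma$ runs over the positive roots not orthogonal to $\varpi$. With a suitably normalized invariant measure,
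$$\int_{\mathcal O}d\xi\,|\xi\rangle\langle\xi|=\mathbb I,\qquad \int_{\mathcal O}d\xi\;\xi(B)\,|\xi\rangle\langle\xi|=i\sigma(B),\quad B\in so(N).\tag{2}$$
These formulae are known [11], and appendix A recalls the derivation. For $d=4$ and spin $j>0$ the orbit is a sphere of radius $j+1$. For a scalar particle, and for $d\le3$, it is a point.

The phase space $X$ consists of the triples $x=(n,p,\xi)$, where $n\in S$, $p\in n^\perp$, and $\xi$ lies in the copy of $\mathcal O$ in $so(n^\perp)^*$. The basic observables are
$$J_Z(x)=p\cdot v_Z(n)+\xi(R_n)-\kappa\,a\cdot n ,\tag{3}$$
where $\kappa$ is the mass times the de Sitter radius. For $\kappa>0$ this is the usual parametrization of a massive coadjoint orbit of $G$ (compare [7]). The Poisson bracket of the orbit gives
$$\{J_Z,J_{Z'}\}=-J_{[Z,Z']}.\tag{4}$$
For a scalar particle $X=T^*S$, and the bracket is the canonical one, with the sign convention of [1]. Our operator formulae also hold at $\kappa=0$.

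For $d=2$, set $n=(\sin\beta,-\cos\beta)$ and $p=J(\cos\beta,\sin\beta)$. Then (3) gives the observables of [1]:
$$J_0=J,\qquad J_1\pm iJ_2=(J\pm i\kappa)e^{\pm i\beta}.\tag{5}$$

Let $\mathcal H$ be the space of square integrable sections of the bundle over $S$ associated with $\sigma$. Let $\nabla$ be the Levi-Civita connection on this bundle. The principal series with parameters $(\sigma,s)$ has the generators
$$\hat J^{\,s}_Z=-i\Big(\nabla_{v_Z}+\tfrac12\operatorname{div}v_Z\Big)+i\sigma(R_y)-s\,a\cdot y ,\qquad [\hat J^{\,s}_Z,\hat J^{\,s}_{Z'}]=i\hat J^{\,s}_{[Z,Z']}.\tag{6}$$
It is defined for complex $s$ and is unitary on $\mathcal H$ for real $s$. Our first task is to find coherent states that map (3) to (6).

## III. Choice of coherent states

A *profile* is a smooth real function $\eta$ on $[-1,1]$ with the following properties. Its support does not contain $-1$, and it never contains both $t$ and $-t$. In particular it avoids $0$. It is normalized by $\langle1\rangle_\eta=1$, where
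$$\langle F\rangle_\eta:=\int_S F(t)\,\frac{\eta(t)^2}{|t|}\,dn,\qquad t=n\cdot y .\tag{7}$$
This average does not depend on $y\in S$. Note that the support may meet both hemispheres.

Let $T_{yn}$ be parallel transport from $n$ to $y$ along the shortest geodesic. For a profile $\eta$ and a real number $b$ we define
$$\psi_x(y):=e^{i(p-bn)\cdot y}\,\eta(n\cdot y)\,T_{yn}|\xi\rangle .\tag{8}$$
This is a smooth section, and $\mathcal N:=\|\psi_x\|^2=\langle|t|\rangle_\eta$ is independent of $x$. The coherent states are $|x\rangle=\mathcal N^{-1/2}\psi_x$. Up to phases, they transform covariantly under $K$.

With the measure $\mu(dx)=(2\pi)^{-N}dn\,dp\,d\xi$, appendix A gives the resolution of the identity
$$\int_X\mu(dx)\,\mathcal N\,|x\rangle\langle x|=\mathbb I .\tag{9}$$

We call the profile *balanced* if
$$\langle D\rangle_\eta=0,\qquad D(t):=\frac1t+(N-1)t-N=\frac{(1-t)\big(1-(N-1)t\big)}{t}.\tag{10}$$

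Balanced profiles exist in every dimension, because $D$ is negative on $(-1,0)$ and positive for small $t>0$. Take two profiles $\eta_0,\eta_1$ whose supports are disjoint in the variable $|t|$, and on which $D$ has opposite signs. Then
$$\eta=\sqrt{1-\omega}\;\eta_0+\sqrt\omega\;\eta_1,\qquad \omega=\frac{\langle D\rangle_{\eta_0}}{\langle D\rangle_{\eta_0}-\langle D\rangle_{\eta_1}}\in(0,1),\tag{11}$$
is a balanced profile.

The states can be as sharply peaked at $y=n$ as we wish. Fix a smooth bump $\chi$ supported in $(-1,1)$ with $\chi(0)\neq0$. For $0<\epsilon\le1/4$ take
$$\eta_0(t)\propto\chi\Big(\frac{1-t}{\epsilon}\Big),\qquad \operatorname{supp}\eta_1\subset\begin{cases}[-\frac12,-\frac14], & d=2,3,\\[2pt] [\frac1{4N},\frac1{2N}], & d\ge4,\end{cases}\tag{12}$$
with $\eta_1$ independent of $\epsilon$. The factorization in (10) shows that the two signs are opposite. Since $D=O(\epsilon)$ on the support of $\eta_0$, the second bump has weight $\omega=O(\epsilon)$.

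## IV. Homomorphism

The quantization map is
$$A(f):=\int_X\mu(dx)\,\mathcal N f(x)\,|x\rangle\langle x| .\tag{13}$$
If $\Psi$ is smooth, then $\langle\psi_x|\Psi\rangle$ decreases rapidly in $p$. Hence $A(f)\Psi$ is defined for every polynomially bounded $f$.

The calculation of appendix A gives, for any profile,
$$A(J_Z)=\hat J^{\,s}_Z-\frac iN\langle D\rangle_\eta\,\nabla_{Ry},\qquad s=\kappa\langle t\rangle_\eta+b\,\langle t^{-1}-t\rangle_\eta .\tag{14}$$
The whole deformation of the algebra is therefore controlled by the one number $\langle D\rangle_\eta$.

Suppose that $\eta$ is balanced, and put $\tau=\langle t\rangle_\eta<1$. Since $t^{-1}-t=D(t)+N(1-t)$, we get
$$s=\kappa\tau+Nb\,(1-\tau).\tag{15}$$
Together with (4) and (6), this proves our first result.

**Theorem 1.** *For every $d\ge2$, every spin $\sigma$, every $\kappa\geq0$ and every balanced profile, the states (8) with $b=\kappa/N$ satisfy*
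$$A(J_Z)=\hat J^{\,\kappa}_Z,\qquad [A(J_Z),A(J_{Z'})]=-iA(\{J_Z,J_{Z'}\})\tag{16}$$
*on smooth sections. Any other real value of $s$ is obtained by solving (15) for $b$.*

For a scalar particle in $d=2$, with $y=(\sin\theta,-\cos\theta)$, the states are
$$\psi_{J,\beta}(\theta)=e^{\,iJ\sin(\theta-\beta)-i\kappa\cos(\theta-\beta)}\;\eta\big(\cos(\theta-\beta)\big),\qquad \langle t^{-1}\rangle_\eta=1 .\tag{17}$$
In the basis $|m\rangle\propto e^{im\theta}$ they give
$$A(J_0)|m\rangle=m|m\rangle,\qquad A(J_1+iJ_2)|m\rangle=\big(m+\tfrac12+i\kappa\big)|m+1\rangle .\tag{18}$$
These are the operators that [1] reaches as $\epsilon\to0$. The condition in (17) cannot be met by a fiducial vector confined to the half circle $t>0$, so the second bump is essential here.

## V. Representation

We now consider an arbitrary nontrivial unitary irreducible representation $\pi$ of $G$. We use three standard facts.

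1. By the branching rule from $Spin(d)$ to $Spin(d-1)$, the decomposition $\mathcal H=\bigoplus_\lambda\mathcal H_\lambda$ into irreducible $K$-modules is multiplicity free. Here $\lambda=(\lambda_1,\dots,\lambda_{\lfloor d/2\rfloor})$ is the highest weight.
2. By the subrepresentation theorem, the module of $K$-finite vectors of $\pi$ embeds in (6) for some $\sigma$ and some $s\in\mathbb C$ [12].
3. The $K$-finite vectors of $\pi$, or of a unitary principal series, are analytic [12]. Each generator is therefore essentially self-adjoint on them [13].

By the first two facts, $\pi$ occupies the subspaces $\mathcal H_\lambda$ with $\lambda$ in some set $\Lambda$. On $\mathcal H_\lambda$ its scalar product is $h_\lambda>0$ times that of $\mathcal H$. We write $P_\lambda$ for the projector onto $\mathcal H_\lambda$, and $P_\Lambda=\sum_{\lambda\in\Lambda}P_\lambda$.

First, we compute the boosts by the spectrum generating method of Branson, Ólafsson and Ørsted [14]. Write $(u\wedge u')z=u(u'\cdot z)-u'(u\cdot z)$. Let $\hat L_{ij}$ be the generator (6) of the rotation $e_i\wedge e_j$. The Casimir operator $C=\sum_{i<j}\hat L_{ij}^2$ has the eigenvalues $C_\lambda=\sum_j\lambda_j(\lambda_j+d-2j)$. Using $(a\wedge y)y=v_{(0,a)}(y)$ and $(a\wedge y)_y=0$, we find
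$$[C,a\cdot y]=-2\nabla_{v_{(0,a)}}-\operatorname{div}v_{(0,a)} .$$
Hence $\hat J^{\,s}_{(0,a)}=\frac i2[C,a\cdot y]-s\,a\cdot y$, that is,
$$P_{\lambda'}\hat J^{\,s}_{(0,a)}P_\lambda=(ic-s)\,Y_{\lambda'\lambda}(a),\qquad c=\tfrac12(C_{\lambda'}-C_\lambda),\quad Y_{\lambda'\lambda}(a)=P_{\lambda'}\,(a\cdot y)\,P_\lambda .\tag{19}$$

Since $y$ is a vector operator, $Y_{\lambda'\lambda}$ vanishes unless $\lambda'=\lambda$ or $\lambda'$ differs from $\lambda$ by $\pm1$ in one entry. When $\lambda_j$ is raised by one,
$$c=c_j(\lambda_j):=\lambda_j+\tfrac{d+1}2-j .\tag{20}$$
The point to notice is that $c$ depends only on the entry that changes.

Second, we impose unitarity. Rescaling $\mathcal H_\lambda$ by $\sqrt{h_\lambda}$ realizes $\pi$ on $P_\Lambda\mathcal H$. The rotations are unchanged, and the boosts have the blocks $\sqrt{h_{\lambda'}/h_\lambda}\,(ic-s)Y_{\lambda'\lambda}$. They are symmetric only if
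$$h_{\lambda'}(ic-s)=h_\lambda(ic-\bar s)\qquad\text{whenever }\lambda,\lambda'\in\Lambda,\ Y_{\lambda'\lambda}\ne0 .\tag{21}$$
At least one such pair exists, since $\pi$ is nontrivial. If $\operatorname{Re}s\neq0$, the real part of (21) gives $h_{\lambda'}=h_\lambda$, and the imaginary part then gives $\operatorname{Im}s=0$. So $s$ is either real or purely imaginary.

If $s$ is real, $\pi$ is a direct summand of a unitary principal series. By Theorem 1, the vectors $P_\Lambda\psi_x$, with $b$ taken from (15), then give $\pi$ exactly.

Suppose now that $s=i\nu$ with $\nu$ real and nonzero. Equation (21) reads $h_{\lambda'}(c-\nu)=h_\lambda(c+\nu)$. Thus $|c|>|\nu|$ for every nonzero block within $\Lambda$, and in particular the diagonal blocks vanish. The boosts of $\pi$ become
$$\sqrt{1-\nu^2/c^2}\;\,ic\,Y_{\lambda'\lambda}(a)=\sqrt{1-\nu^2/c^2}\;\,P_{\lambda'}\hat J^{\,0}_{(0,a)}P_\lambda .\tag{22}$$
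They are the boosts of the principal series with $s=0$, each block multiplied by a factor between $0$ and $1$.

Third, we produce these factors. Choose real functions $\theta_j$ such that
$$\theta_j(k+1)-\theta_j(k)=\pm\arcsin\frac{\nu}{c_j(k)}\qquad\text{whenever }|c_j(k)|>|\nu| .\tag{23}$$
The signs and the remaining differences are arbitrary. Let $\Theta$ be the operator equal to $\Theta_\lambda=\sum_j\theta_j(\lambda_j)$ on $\mathcal H_\lambda$.

Take two balanced profiles whose supports are disjoint in $|t|$. They are obtained from (11) with four narrow bumps. For each profile choose $b$ so that (15) gives $s=0$, and call the resulting families $\psi^{(1)}_x$ and $\psi^{(2)}_x$. We define
$$\psi^\pi_x:=P_\Lambda\big(\cos\Theta\;\psi^{(1)}_x+\sin\Theta\;\psi^{(2)}_x\big),\qquad A^\pi(f):=\int_X\mu(dx)\,f(x)\,|\psi^\pi_x\rangle\langle\psi^\pi_x| .\tag{24}$$

For smooth $\Phi$ and $\Psi$, equation (A1) shows that $\langle\psi_x^{(1)}|\Phi\rangle$ and $\langle\psi_x^{(2)}|\Psi\rangle$, as functions of $p$, are Fourier transforms of functions with disjoint supports. The cross terms in $A^\pi(f)$ therefore vanish when $f$ is a polynomial in $p$. On $K$-finite vectors we obtain
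$$A^\pi(1)=P_\Lambda,\qquad A^\pi(J_Z)=P_\Lambda\big(\cos\Theta\,\hat J^{\,0}_Z\cos\Theta+\sin\Theta\,\hat J^{\,0}_Z\sin\Theta\big)P_\Lambda .\tag{25}$$
Each block of $\hat J^{\,0}_Z$ is thus multiplied by $\cos(\Theta_{\lambda'}-\Theta_\lambda)$. This leaves the rotations unchanged. By (20) and (23), it turns the boosts into (22).

It remains to normalize the states. The vector $\psi_x^\pi$ is real analytic in $p$, and $K$ acts transitively on the pairs $(n,\xi)$. If it vanished identically in $p$ for one pair, it would vanish on all of $X$, contradicting (25). Hence $0<\|\psi_x^\pi\|<\infty$ outside a null set, and (24) has the form (13) with $\mathcal N(x)=\|\psi^\pi_x\|^2$. We have obtained the following.

**Theorem 2.** *Let $\pi$ be any nontrivial unitary irreducible representation of $Spin_0(1,d)$, $d\ge2$, and let $\sigma$ be the spin of a principal series in which it embeds. For every $\kappa\ge0$ there is a $K$-covariant family of normalized coherent states, defined almost everywhere on $X$, that resolves the identity in the space of $\pi$. Its quantization map sends each $J_Z$ exactly to the corresponding generator of $\pi$ on the $K$-finite vectors, where that generator is essentially self-adjoint.*

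As an example, take the scalar complementary series, $0<\nu<N/2$. Then $P_\Lambda=\mathbb I$. On spherical harmonics of degree $\ell$ we may choose
$$\Theta_\ell=\sum_{k\ge\ell}(-1)^k\arcsin\frac{\nu}{k+N/2}.\tag{26}$$
For $d=2$, where $\ell=|m|$, the states (24) give
$$A^\pi(J_1+iJ_2)|m\rangle=\operatorname{sgn}\big(m+\tfrac12\big)\sqrt{\big(m+\tfrac12\big)^2-\nu^2}\;|m+1\rangle .\tag{27}$$
The Casimir operator $\hat J_1^2+\hat J_2^2-\hat J_0^2$ equals $q=\frac14-\nu^2$. This is Bargmann's representation $C^0_q$ with $0<q<\frac14$ [15], the case left open in [1].

## VI. Classical limit

Exactness concerns only finitely many observables, so we should check that it has not been achieved at the expense of the others. Consider a scalar particle, and put $\hbar=1/\kappa$. Use the states of Theorem 1 with the profile (11), (12) and $\epsilon=\hbar$. For $f\in C_c^\infty(T^*S)$, let $Q_\hbar(f)$ be the image under $A$ of the function $f(n,\hbar p)$.

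Appendix B shows that $Q_\hbar(f)$ is a semiclassical pseudodifferential operator with symbol $f+O(\hbar^{1/2})$. This leads to the next statement.

**Theorem 3.** *As $\hbar\to0$, one has $\|Q_\hbar(f)\|\to\sup|f|$ and, in operator norm,*
$$Q_\hbar(f_1)Q_\hbar(f_2)=Q_\hbar(f_1f_2)+O(\hbar^{1/2}),\qquad \frac i\hbar\,[Q_\hbar(f_1),Q_\hbar(f_2)]=Q_\hbar(\{f_1,f_2\})+O(\hbar^{1/2}).\tag{28}$$
*Moreover, $\big\|\hbar\big(A(J_Z)-J_Z(x)\big)|x\rangle\big\|=O(\hbar^{1/2})$, uniformly for bounded $\hbar|p|$.*

One positive map thus obeys Dirac's rule exactly on $so(1,d)$ and asymptotically on all smooth observables of compact support. Each state is concentrated at the point of phase space that labels it.

## VII. Minimal noise

We return to $d=2$ and to the representations $C^0_q$, $q>0$. These comprise the principal and complementary series of $SO_0(1,2)$. They satisfy
$$\hat J_0|m\rangle=m|m\rangle,\qquad |\langle m\pm1|\hat J_1\pm i\hat J_2|m\rangle|^2=m(m\pm1)+q .\tag{29}$$

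Consider any family of coherent states on $X$, with any measure $\mu$, that resolves the identity and maps (5) to these operators. The functions $\phi_m(x)=\sqrt{\mathcal N(x)}\,\langle x|m\rangle$ are orthonormal. The quantity
$$\Delta_m^2:=\int_X(J-m)^2|\phi_m|^2\,d\mu\tag{30}$$
is the variance that the coherent state measurement adds to the sharp value $m$ of the angular momentum.

The mean of $J$ in $|\phi_m|^2d\mu$ is $m$. The Schwarz inequality therefore gives
$$m(m\pm1)+q=\Big|\int\bar\phi_{m\pm1}\,(J_1\pm iJ_2)\,\phi_m\,d\mu\Big|^2\le\int(J^2+\kappa^2)|\phi_m|^2d\mu=m^2+\Delta_m^2+\kappa^2 .$$
Appendix C constructs a family that attains this bound up to a bounded term.

**Theorem 4.** *Let $\kappa\ge0$ and $q>0$. Every exact coherent state realization of $C^0_q$ on $X$ satisfies*
$$\Delta_m^2\ge|m|+q-\kappa^2\qquad\text{for all }m\in\mathbb Z .\tag{31}$$
*There is an exact, rotation covariant realization with $\Delta_m^2=|m|+O(1)$ as $|m|\to\infty$.*

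The states of [1] have $\Delta_m^2=1/(2\epsilon)$ for every $m$, which violates (31) for large $|m|$. Replacing their Gaussian by any other fixed function of $J-m$ with finite variance would fail for the same reason.

## VIII. Discussion

The limit taken in [1,2] is needed because of the choice of states, and is not inherent in the method. With a balanced fiducial vector, the principal series is obtained at finite width in any dimension. A superposition of two such families gives all the other nontrivial unitary irreducible representations.

Our states are covariant under $K$, and this cannot be extended to $G$. For $\kappa>0$ each point of $X$ is fixed by a noncompact one-parameter subgroup, and a $G$-covariant state would be an eigenvector of that subgroup. This is impossible, because all matrix coefficients of a nontrivial unitary irreducible representation of $G$ vanish at infinity [16].

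Theorem 2 also shows that exactness alone does not tie the quantum Casimir operator to the classical mass. The value $s=\kappa$ is distinguished in (15), since it is the value obtained from the only choice of $b$ for which $s$ does not depend on the profile.

We have proved the classical limit only for the scalar principal series. We have not proved it for the minimal noise family of Theorem 4, which differs from (17). It would be interesting to know whether one family can have both properties.

## Appendix A

We begin with (2). The first formula is Schur's lemma. For the second, let $|0\rangle$ be the highest weight vector and put $\varrho(k)=\dim\sigma\cdot\sigma(k)|0\rangle\langle0|\sigma(k)^{-1}$ for $k\in M$. Decompose $\mathrm{Ad}(k^{-1})B=H(k)+\sum_\alpha B_\alpha(k)E_\alpha$ into Cartan and root components.

The only root vectors that do not annihilate $|0\rangle$ are the $E_{-\gamma}$, with $\gamma$ as in section II. They satisfy $\langle0|\sigma(E_{-\gamma})=0$. Hence
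$$\sigma(B)\varrho=\varpi(H)\varrho+\sum_\gamma B_{-\gamma}\,\partial_\gamma\varrho ,$$
where $\partial_\gamma$ is the left invariant derivative along $E_{-\gamma}$. Since $\partial_\gamma B_{-\gamma}=-\gamma(H)$, integration by parts over $M$ gives $\sigma(B)=\int dk\,(\varpi+\sum\gamma)(H)\,\varrho$. Multiplying by $i$ gives (2).

We now prove (9) and (14). Fix $n$ and put $u=\Pi_ny$. Then $|u|^2=1-t^2$ and $du=|t|\,dy$. By the support condition, $u$ is a coordinate on a neighbourhood of the support of $\eta(n\cdot y)$. For a smooth section $\Psi$ we therefore have
$$\langle\psi_x|\Psi\rangle=\int_{n^\perp}e^{-ip\cdot u}\langle\xi|W(u)\rangle\,du,\qquad W(u)=\frac{\eta(t)}{|t|}\,e^{ibt}\,T_{ny}\Psi(y).\tag{A1}$$
Extended by zero, $W$ is smooth and has compact support.

Put $w=\eta^2/|t|$. Plancherel's theorem and (2) give
$$\int\frac{dp\,d\xi}{(2\pi)^N}\,|\langle\psi_x|\Psi\rangle|^2=\int|W|^2du=\int_Sw\,|\Psi|^2dy .$$
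Integration over $n$ yields (9).

If we insert a factor $p\cdot v$ with $v\in n^\perp$, the middle expression becomes $\operatorname{Im}\int\langle W,\partial_vW\rangle\,du$. On the sphere, $\partial_v$ is the derivative along the tangent vector $Y=v-(v\cdot y)n/t$.

On vectors, parallel transport is $T_{yn}z=z-(z\cdot y)(n+y)/(1+t)$. Differentiating and projecting onto $y^\perp$, we get
$$\nabla_Y(T_{yn}z)=\Gamma\,T_{yn}z,\qquad \Gamma=\frac{Y\wedge n_\perp}{1+t},\qquad n_\perp:=\Pi_yn .$$
It follows that $\partial_Y(T_{ny}\Psi)=T_{ny}\big(\nabla_Y-\sigma(\Gamma)\big)\Psi$. The derivative of the real factor $\eta/|t|$ does not contribute to the imaginary part. Adding the other two terms of (3), we find
$$\langle\Psi|A(J_Z)\Psi\rangle=\int dy\,dn\;w\,\Big\{\operatorname{Im}\langle\Psi,\nabla_Y\Psi\rangle+\big\langle\Psi,\,i\sigma(\Gamma+T_{yn}R_nT_{ny})\Psi\big\rangle+(b\,n\cdot Y-\kappa\,a\cdot n)|\Psi|^2\Big\},\tag{A2}$$
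where now $v=v_Z(n)$.

Writing $n=ty+n_\perp$, we have explicitly
$$Y=tRy+R_yn_\perp+\Pi_ya+\frac{n_\perp\cdot Ry-a\cdot y}{t}\,n_\perp,\qquad n\cdot Y=a\cdot n+\frac{n_\perp\cdot Ry-a\cdot y}{t}.$$

We fix $y$ and $t$ and denote by a bar the average over the direction of $n_\perp$. Terms odd in $n_\perp$ vanish, and $\overline{n_\perp n_\perp^{T}}=(1-t^2)\Pi_y/N$. Thus
$$\overline Y=v_Z(y)+\frac{D(t)}NRy,\qquad \overline{n\cdot Y}=(t-t^{-1})\,a\cdot y,\qquad \overline{a\cdot n}=t\,a\cdot y,\tag{A3}$$
$$\overline\Gamma=\frac{\overline{(R_yn_\perp)\wedge n_\perp}}{1+t}=\frac{2(1-t)}N\,R_y .\tag{A4}$$

For $z\in y^\perp$ we have $T_{ny}z=z-(z\cdot n_\perp)\big(y+n_\perp/(1+t)\big)$. In $(T_{ny}z')\cdot R\,T_{ny}z$, the product of the two correction terms vanishes because $R$ is antisymmetric. Each of the two mixed terms averages to $-\frac{1-t}N\,z'\cdot Rz$. Therefore
$$\overline{T_{yn}R_nT_{ny}}=\Big(1-\frac{2(1-t)}N\Big)R_y .\tag{A5}$$
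The sum of (A4) and (A5) is exactly $R_y$. This is why the spin imposes no further condition on the profile.

For a real vector field $v$ on $S$ we have $\int\operatorname{Im}\langle\Psi,\nabla_v\Psi\rangle\,dy=\langle\Psi|-i(\nabla_v+\frac12\operatorname{div}v)\Psi\rangle$, and $\operatorname{div}(Ry)=0$. Inserting (A3)–(A5) in (A2) gives (14) as an identity of quadratic forms. Polarization gives the operator identity.

## Appendix B

Put $g_y(n)=e^{-ibt}\eta(t)$, with $b=1/(N\hbar)$. This function is symmetric in $n$ and $y$. Since $1-t=|n-y|^2/2$, its first bump is $O(\hbar^{-N/4})$ times a fixed smooth, compactly supported function of $|n-y|^2/\hbar$. Its second bump is $O(\hbar^{1/2})$ times $e^{-ibt}\eta_1(t)$. Hence, in $L^2(S,dn)$,
$$\|g_y\|^2=1+O(\hbar),\qquad \|\partial_y^{\,j}g_y\|=O(\hbar^{1/2-j}),\quad j\ge1 .\tag{B1}$$
Moreover, all but $O(\hbar)$ of the mass of $|g_y|^2dn$ lies in the cap $|n-y|^2\le2\hbar$.

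The last assertion of Theorem 3 follows from these estimates and the identity
$$\big(\hat J_Z^{\,\kappa}-J_Z(x)\big)\psi_x=\Big[p\cdot\big(v_Z(y)-v_Z(n)\big)-\kappa\,a\cdot(y-n)\Big]\psi_x-ie^{ip\cdot y}\Big(\nabla_{v_Z}+\tfrac12\operatorname{div}v_Z\Big)g_y(n),$$
in which both terms have norm $O(\hbar^{-1/2})$.

The integral kernel of $Q_\hbar(f)$ is $\hbar^{-N}\mathcal K(y,y')$, where
$$\mathcal K(y,y')=\int_SF\Big(n,\frac{y-y'}\hbar\Big)g_y(n)\,\overline{g_{y'}(n)}\,dn,\qquad F(n,\zeta)=\int_{n^\perp}f(n,p)\,e^{ip\cdot\zeta}\frac{dp}{(2\pi)^N}.\tag{B2}$$
The function $F$ and all its derivatives decrease rapidly in $\zeta$ within any cone $|\Pi_n\zeta|\ge c|\zeta|$, $c>0$.

All the profiles (11), (12) are supported in one compact set of values of $t$, which is disjoint from its negative. The projection $\Pi_n$ embeds the corresponding part of $S$. Thus $|\Pi_n(y-y')|\ge c|y-y'|$ on the support of the integrand, with $c$ independent of $\hbar$. Outside any fixed neighbourhood of the diagonal, $\mathcal K$ and all its derivatives are therefore $O(\hbar^\infty)$.

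Near the diagonal, take a local parametrization $y(u)$ of $S$. Put $y=y(u)$ and $y'=y(u-\hbar z)$, with $|\hbar z|\le\delta$ and $\delta$ small and fixed. Call a function of $(u,z)$ *negligible* if it and all its derivatives are $O\big(\hbar^{1/2}(1+|z|)^{-L}\big)$ for every $L$.

The vector $\zeta=(y-y')/\hbar$ differs from $\zeta_0=dy(u)z$ by $O\big(\hbar(1+|z|)^2\big)$, together with all derivatives. Also $|\zeta-\zeta_0|=O(\delta|z|)$, and $|t|\ge1/(4N)$ on the support of $g_y$. Hence, for $n$ in that support, the segment from $\zeta_0$ to $\zeta$ stays in a fixed cone of the above type. We now make two replacements in (B2).

First, choose rotations $k(u)$, smooth in $u$, with $k(u)y_0=y(u)$ for a fixed point $y_0$. The substitution $n=k(u)n'$ turns $g_y$ into $g_{y_0}$ and $g_{y'}$ into $g_{y_1}$, where $y_1=k(u)^{-1}y'$. The difference $y_1-y_0$ and all its derivatives are $O\big(\hbar(1+|z|)\big)$. By (B1) and the chain rule, $g_{y_1}-g_{y_0}$ and each of its derivatives have norm at most $\hbar^{1/2}$ times a polynomial in $|z|$. The Schwarz inequality and the decay of $F$ show that replacing $g_{y_1}$ by $g_{y_0}$ causes a negligible error.

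Second, we are left with $\int F(k(u)n',\zeta)\,|g_{y_0}(n')|^2dn'$. The part outside the cap is negligible, since its mass is $O(\hbar)$. Inside the cap, the mean value theorem lets us replace $(k(u)n',\zeta)$ by $(y(u),\zeta_0)$ with a negligible error.

Thus $\mathcal K$ equals $F(y(u),\zeta_0)$ up to a negligible term. This function is the inverse Fourier transform of $f$ along the fibre. Taking the Fourier transform in $z$, we conclude that
$$Q_\hbar(f)=\mathrm{Op}_\hbar(f)+\hbar^{1/2}\,\mathrm{Op}_\hbar(r_\hbar)+O(\hbar^\infty).\tag{B3}$$
Here $\mathrm{Op}_\hbar$ is a standard semiclassical quantization on $S$, and $r_\hbar$ is bounded in the class of symbols that decrease rapidly in $p$ with all derivatives.

For symbols in bounded subsets of that class, the semiclassical calculus [17] gives, in operator norm,
$$\mathrm{Op}_\hbar(r)\mathrm{Op}_\hbar(r')=\mathrm{Op}_\hbar(rr')+O(\hbar),\qquad [\mathrm{Op}_\hbar(r),\mathrm{Op}_\hbar(r')]=-i\hbar\,\mathrm{Op}_\hbar(\{r,r'\})+O(\hbar^2).$$
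It also gives uniform boundedness of these operators, and $\|\mathrm{Op}_\hbar(f)\|\to\sup|f|$. Applying these facts to (B3) completes the proof of Theorem 3.

## Appendix C

Put $\alpha=\beta+\arg(J+i\kappa)$, so that $J_1+iJ_2=\sqrt{J^2+\kappa^2}\,e^{i\alpha}$. We use the measure $dJ\,d\alpha/2\pi$ and states of the form
$$|x\rangle\propto\sum_m\bar\phi_m(x)|m\rangle,\qquad \phi_m=e^{im\alpha+i\chi_m(J)}f_m(J).$$

Fix $B\ge1$ with $B^2-B/2-5/16\ge q$. Define
$$\rho_m=\sqrt{\big(|m|+\tfrac14\big)^2+B^2},\qquad \cos\vartheta_m=m/\rho_m,\quad 0<\vartheta_m<\pi,$$
and let $f_m\ge0$ be given by
$$f_m(J)^2=\frac{2^{2\rho_m}|J|^{2\rho_m-1}e^{-2|J|}}{\Gamma(2\rho_m)}\times\begin{cases}\cos^2(\vartheta_m/2),&J>0,\\ \sin^2(\vartheta_m/2),&J<0 .\end{cases}\tag{C1}$$
This is a probability density with mean $m$ and second moment $\rho_m^2+\rho_m/2$. The sum $\sum_mf_m(J)^2$ is finite and positive for $J\ne0$. Hence the states are normalizable and resolve the identity, $A(J_0)=\hat J_0$, and
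$$\Delta_m^2=\rho_m^2+\tfrac12\rho_m-m^2=|m|+O(1).$$

To treat the boosts, we first show that
$$I_m:=\int|J|\,f_mf_{m+1}\,dJ\ \ge\ \sqrt{m(m+1)+q}.\tag{C2}$$
Both sides are invariant under $m\to-m-1$, so we may assume $m\ge0$. Put $\rho=(\rho_m+\rho_{m+1})/2$, $\delta=\rho_{m+1}-\rho_m\in[0,1]$ and $\varphi=(\vartheta_m-\vartheta_{m+1})/2$. Then
$$I_m^2=\cos^2\varphi\;\frac{\rho^2\,\Gamma(2\rho)^2}{\Gamma(2\rho-\delta)\,\Gamma(2\rho+\delta)}\ \ge\ \cos^2\varphi\;\rho\big(\rho-\tfrac12\big).$$
The inequality holds because $\log\Gamma$ is convex, so the denominator is largest at $\delta=1$.

The points $\big(m,\sqrt{m/2+1/16+B^2}\big)$ have polar coordinates $(\rho_m,\vartheta_m)$. The squared distance between consecutive points is at most $2$, and it equals $\delta^2\cos^2\varphi+4\rho^2\sin^2\varphi$. Thus $\rho^2\sin^2\varphi\le1/2$.

Convexity gives $\rho^2\ge(m+\frac34)^2+B^2$, and clearly $\rho\le m+\frac34+B$. Therefore
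$$I_m^2\ge\rho^2-\tfrac12\rho-\tfrac12\ge m(m+1)+B^2-\tfrac12B-\tfrac5{16},$$
which proves (C2).

Finally, choose the phases recursively so that $\chi_{m+1}-\chi_m=k_mJ+l_m$. After integration over $\alpha$, the only nonzero matrix elements of $A(J_1+iJ_2)$ are
$$\langle m+1|A(J_1+iJ_2)|m\rangle=e^{-il_m}\int\sqrt{J^2+\kappa^2}\;f_mf_{m+1}\,e^{-ik_mJ}\,dJ .$$
The modulus of the right-hand side is continuous in $k_m$. It is at least $I_m$ at $k_m=0$, and it tends to zero as $k_m\to\infty$ by the Riemann–Lebesgue lemma. By (C2), some $k_m$ makes it equal to $\sqrt{m(m+1)+q}>0$. The constant $l_m$ then fixes the phase. The operator $A(J_1-iJ_2)$ follows by conjugation, and the phases $\chi_m$ do not affect $\Delta_m$. This completes the proof of Theorem 4.

## References

[1] J.-P. Gazeau and W. Piechocki, *Coherent state quantization of a particle in de Sitter space*, J. Phys. A **37**, 6977 (2004), hep-th/0308019.

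[2] J.-P. Gazeau, M. Lachièze-Rey and W. Piechocki, *On three quantization methods for particle on hyperboloid*, gr-qc/0503060.

[3] A. Rabeie, E. Huguet and J. Renaud, *Wick ordering for coherent state quantization in 1+1 de Sitter space*, arXiv:0707.0431.

[4] A. Rabeie, Eur. Phys. J. C **72**, 2135 (2012); Eur. Phys. J. C **85**, 626 (2025).

[5] B. C. Hall and J. J. Mitchell, *Coherent states on spheres*, J. Math. Phys. **43**, 1211 (2002).

[6] F. Conrady, *Spin foams with timelike surfaces*, arXiv:1003.5652.

[7] B. Cahen, *A contraction of the principal series by Berezin–Weyl quantization*, arXiv:1401.5335.

[8] A. Perelomov, *Generalized Coherent States and Their Applications* (Springer, 1986); M. A. del Olmo and J.-P. Gazeau, J. Math. Phys. **61**, 022101 (2020).

[9] S. De Bièvre, *Coherent states over symplectic homogeneous spaces*, J. Math. Phys. **30**, 1401 (1989).

[10] R. Fresneda, J.-P. Gazeau and D. Noguera, *Quantum localisation on the circle*, arXiv:1708.03693.

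[11] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); B. Simon, Commun. Math. Phys. **71**, 247 (1980).

[12] A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986), Chap. VIII.

[13] E. Nelson, *Analytic vectors*, Ann. Math. **70**, 572 (1959).

[14] T. Branson, G. Ólafsson and B. Ørsted, J. Funct. Anal. **135**, 163 (1996).

[15] V. Bargmann, Ann. Math. **48**, 568 (1947).

[16] R. E. Howe and C. C. Moore, J. Funct. Anal. **32**, 72 (1979).

[17] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chaps. 4, 13 and 14.
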